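\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,amsfonts}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\EE}{\mathbb E}
\newcommand{\cR}{\mathcal R}
\newcommand{\cN}{\mathcal N}
\newcommand{\cE}{\mathcal E}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\eps}{\varepsilon}
\newcommand{\ovt}{\mathbin{\overline{\otimes}}}

\title[Mityagin's problem in the hyperfinite factor]
{Rosenthal's inequality and Mityagin's problem in the hyperfinite factor}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
Let $E$ be a rearrangement invariant (r.i.) space on $[0,1]$, separable or with the Fatou property, and let $Z_E$ be the r.i.\ space on $(0,\infty)$ that coincides with $E$ locally and with $L^2$ at infinity. We prove that the space $E(\cR)$ over the hyperfinite II$_1$ factor is always isomorphic to the space $Z_E(\cR\ovt B(\ell^2))$ over the hyperfinite II$_\infty$ factor. A single operator, unitary on $L^2$, serves all $E$. Thus Mityagin's problem over $\cR$ has a positive answer for every such $E$. This was known when $E$ and its K\"othe dual have the Kruglov property, and the corresponding statement for function spaces is false. The proof rests on the construction of a sequence of II$_1$ subfactors of $\cR$ on which Voiculescu's norm inequality for free random variables holds up to a factor $1+\eps$. We also show that $\cR$ contains asymptotically free subfactors, with estimates that are uniform over their unit balls.
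\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Introduction}
\label{Intro}

Let $E$ be a rearrangement invariant (r.i.) space on $[0,1]$. As in \cite{LT}, such spaces are assumed to be separable or to have the Fatou property. Johnson, Maurey, Schechtman and Tzafriri \cite{JMST} associated with $E$ the r.i.\ space $Z_E$ on $(0,\infty)$ given by the quasinorm
$$
\|x\|_{Z_E}:=\|x^*\chi_{[0,1]}\|_E+\|x^*\chi_{[1,\infty)}\|_{L^2},
$$
which is equivalent to a norm. If $A_n$ are disjoint sets whose measures are at most one, tend to zero and have infinite sum, then the functions $\chi_{A_n}$ span in $Z_E$ the generalized Rosenthal space $\mathcal U_E$. For $E=L^p$, $p>2$, this is the space $X_p$ of \cite{R}. The interest of these spaces comes from the equivalence
\begin{equation}\label{ros}
\Big\|\sum_i x_i\Big\|_E\asymp\Big\|\sum_i\overline x_i\Big\|_{Z_E},
\end{equation}
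where $x_i$ are independent symmetrically distributed random variables and $\overline x_i$ are their disjoint copies. It goes back to Rosenthal \cite{R} and to Johnson and Schechtman \cite{JS}. Astashkin and Sukochev \cite{AS} proved that it holds exactly when $E$ has the {\it Kruglov property}. This means that the sum of a Poisson number of independent copies of any $x\in E$ again belongs to $E$. The property fails for $L^\infty$ and for spaces near it, such as $\text{Exp}L^p$ with $p>1$.

Equivalence \eqref{ros} is the main tool in a problem of Mityagin \cite{M}: when is a r.i.\ space on $[0,1]$ isomorphic to a r.i.\ space on $(0,\infty)$? It was shown in \cite[\S8]{JMST} that $E\approx Z_E$ if $E$ has non-trivial Boyd indices. Astashkin \cite{A} obtained the same conclusion when $E$ and its K\"othe dual $E'$ have the Kruglov property. Some restriction is necessary. The Orlicz spaces $L\log^\alpha L$, $0<\alpha<1/2$, have no representation on the semi-axis \cite[\S8]{JMST}. Astashkin and Curbera \cite{AC} proved the same for the Lorentz spaces $\Lambda_2(\log^{-\alpha}(e/u))$, $0<\alpha\le1$, which do not even contain their own Rosenthal spaces. They also showed that, for spaces with the Fatou property, a very special case of \eqref{ros} already forces the Kruglov property.

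The noncommutative counterparts of the interval and the semi-axis are the hyperfinite II$_1$ factor $\cR$ and the hyperfinite II$_\infty$ factor $\cN:=\cR\ovt B(\ell^2)$. In some respects they are further apart than the two measure spaces. For instance, $L^p(\cN)$ does not embed into $L^p(\cR)$ if $1\le p<\infty$, $p\ne2$ (see \cite{HRS}). Huang, Sukochev and Zanin \cite{HSZ} recently posed Mityagin's problem for these two factors. Using the noncommutative Poisson process of \cite{JSZ}, they proved that
\begin{equation}\label{iso}
E(\cR)\approx Z_E(\cN)
\end{equation}
provided that both $E$ and $E'$ have the Kruglov property.

Our purpose is to prove that \eqref{iso} holds for {\it every} r.i.\ space $E$. In Theorem~\ref{t2} we find a unitary operator $U\colon L^2(\cN)\to L^2(\cR)$ such that, with absolute constants,
\begin{equation}\label{main}
\int_0^t\mu_s(Ux)\,ds\asymp\int_0^t\mu_s(x)\,ds+t\Big(\int_1^\infty\mu_s(x)^2\,ds\Big)^{1/2},\quad 0<t\le1,
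\end{equation}
where $\mu(x)$ is the singular value function of $x$. This operator yields \eqref{iso} for all $E$ at once. In particular, the predual of $\cR$ is isomorphic to $(L^1+L^2)(\cN)$, and none of the counterexamples from \cite{JMST,AC} persists over $\cR$. It also follows that $Z_E$ and $\mathcal U_E$ embed into $E(M)$ for every $E$ and every II$_1$ factor $M$ (Corollary~\ref{c1}).

For this we need a substitute for \eqref{ros} that holds in $L^\infty$. Free probability has one. Voiculescu \cite{V} proved that free random variables of trace zero satisfy
\begin{equation}\label{voi}
\Big\|\sum_i x_i\Big\|_\infty\le\max_i\|x_i\|_\infty+2\Big(\sum_i\|x_i\|_2^2\Big)^{1/2}.
\end{equation}
Accordingly, the free version of \eqref{ros} requires no Kruglov property \cite{SZ} (see also \cite{JPX}). But $\cR$ contains no pair of free diffuse subalgebras, because such a pair generates a non-injective algebra. Freeness can be approximated in $\cR$ on any prescribed finite set, in moments \cite{Po1} and in norm \cite{HT,CM}, whereas an isomorphism requires control of all the elements of an infinite dimensional algebra. Theorem~\ref{t1} provides this control. For each $\eps>0$ there are a subfactor $P\subseteq\cR$, isomorphic to $\cR$, and unitaries $u_1,u_2,\ldots\in\cR$ such that
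\begin{equation}\label{key}
\Big\|\sum_{i,j}u_i^*x_{ij}u_j\Big\|_\infty\le(1+\eps)\big(\|x\|_\infty+2\|x\|_2\big)
\end{equation}
for every finite matrix $x=(x_{ij})$ over $P$ with $\tau(x_{ii})=0$ for all $i$. For diagonal $x$ this is \eqref{voi}, up to the factor $1+\eps$, for the subfactors $u_i^*Pu_i$.

We build $P$ by adding one tensor factor at a time, a scheme familiar from the work of Popa (see e.g.\ \cite{Po2}). Inequality \eqref{key} is not suitable as an induction hypothesis, since we cannot afford to lose a constant factor at each of infinitely many steps. The main point of the proof is a stronger inequality, \eqref{reg} below, which involves the orthogonal projection onto the part of $P$ already constructed. It passes to free products without any loss, and from free products to their matrix models with an arbitrarily small loss. Its form is suggested by Lehner's formula \cite{L} for norms of free sums. The matrix models are those of Haagerup and Thorbj{\o}rnsen \cite{HT} and of Collins and Male \cite{CM}.

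In the last section we pass from sums to arbitrary polynomials. Theorem~\ref{t3} gives copies of $\cR$ inside $\cR$ that are asymptotically free, with the free upper bound for operator norms, uniformly over their unit balls.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Preliminaries}

\subsection{Rearrangement invariant spaces of functions and of operators}
\label{prel1}
Our references are \cite{KPS,LT} for r.i.\ spaces and \cite{FK} for singular value functions. Scalars are complex. We normalize a r.i.\ space $E$ on $[0,1]$ by $\|\chi_{[0,1]}\|_E=1$. Separability or the Fatou property will be used only through the following consequence: if $y\in E$ and
$$
\int_0^tx^*(s)\,ds\le\int_0^ty^*(s)\,ds,\quad 0<t\le1,
$$
then $x\in E$ and $\|x\|_E\le\|y\|_E$. We refer to this as the {\it monotonicity} of $E$. From now on, an asterisk denotes the adjoint.

Let $M$ be a von Neumann algebra with a faithful normal semifinite trace. The space $Z_E(M)$ consists of the measurable operators $x$ with $\mu(x)\in Z_E$, and $\|x\|_{Z_E}:=\|\mu(x)\|_{Z_E}$. If the trace is a state, we denote it by $\tau$, call $M$ a {\it tracial algebra}, and define $E(M)$ in the same way. Subalgebras contain the unit. A {\it matrix algebra} is an algebra isomorphic to $M_d:=M_d(\C)$ for some $d$, with its normalized trace. The trace preserving conditional expectation onto a subalgebra $P$ is denoted by $\cE_P$, and it is applied to matrices entrywise.

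The factor $\cN$ carries the trace $\tau\otimes\mathrm{Tr}$. Thus, $\|x\|_2^2=\sum_{i,j}\|x_{ij}\|_2^2$ for a matrix $x=(x_{ij})$ over $\cR$. We put
$$
\Sigma:=L^1(\cN)+L^2(\cN),\qquad \Delta:=L^2(\cN)\cap\cN,
$$
with the usual norms of a sum and of an intersection, so that $\|x\|_\Delta=\max\{\|x\|_2,\|x\|_\infty\}$ and $\Delta$ is the dual of $\Sigma$. For $x\in\Sigma$ and $0<t\le1$ let
$$
K(t,x):=\inf\{\|x_0\|_\Sigma+t\|x_1\|_\Delta:\ x=x_0+x_1\}
$$
and
$$
\widetilde x(t):=\mu_t(x)+\rho(x),\quad\text{where}\quad \rho(x):=\|\mu(x)\chi_{[1,\infty)}\|_{L^2}.
$$
The next estimate is standard.

\begin{lemma}\label{l1}
For all $x\in\Sigma$ and $0<t\le1$ we have
$$
K(t,x)\le\int_0^t\widetilde x(s)\,ds\le3K(t,x).
$$
\end{lemma}

\begin{proof}
Let $x=v|x|$ be the polar decomposition, $a:=\mu_t(x)$ and $x_0:=v(|x|-a)_+$. Then $\|x_0\|_1=\int_0^t\mu_s(x)\,ds-ta$ and $\|x-x_0\|_\Delta\le a+\rho(x)$. This gives the first inequality.

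Now let $x=y+z+x_1$, with $y\in L^1(\cN)$, $z\in L^2(\cN)$ and $x_1\in\Delta$. Then
$$
\int_0^t\mu_s(x)\,ds\le\|y\|_1+\|z\|_2+t\|x_1\|_\infty.
$$
Since $\mu_s(x)\le2\|y\|_1/s+\mu_{s/2}(z+x_1)$, we also have $\rho(x)\le2\|y\|_1+\sqrt2\|z+x_1\|_2$. The second inequality follows.
\end{proof}

Clearly, $\|\widetilde x\|_E\le\|x\|_{Z_E}\le2\|\widetilde x\|_E$. Hence, by Lemma~\ref{l1} and monotonicity, an operator that is bounded on $\Sigma$ and on $\Delta$ is bounded on $Z_E(\cN)$. Recall also that the $K$-functional of the couple $(L^1(M),M)$, for a tracial algebra $M$, equals $\int_0^t\mu_s(x)\,ds$.

\subsection{Free products and their matrix models}
\label{prel2}
Let $A*B$ be the free product of tracial algebras $A$ and $B$ (see \cite{VDN}). A {\it reduced word} is a product of elements of trace zero taken alternately from the two algebras. We have
$$
L^2(A*B)=\C\oplus H_A\oplus H_B,
$$
where $H_A$ and $H_B$ are the closed spans of the reduced words whose first letter lies in $A$ and in $B$, respectively. Multiplication defines a unitary identification
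\begin{equation}\label{fock}
L^2(A*B)=L^2(A)\otimes(\C\oplus H_B),
\end{equation}
under which left multiplication by $a\in A$ becomes $a\otimes1$. We write $L(\Z)$ for the tracial algebra generated by a Haar unitary $u$, that is, a unitary with $\tau(u^k)=0$ for $k\ne0$.

Let $\cD$ be a $*$-subalgebra of a tracial algebra. By a {\it matrix model} of $\cD$ we mean a sequence of unital $*$-homomorphisms $\Phi_L$ from $\cD$ into matrix algebras $D_L$ such that
$$
\lim_{L\to\infty}\|\Phi_L(y)\|=\|y\|\quad\text{and}\quad\lim_{L\to\infty}\tau(\Phi_L(y))=\tau(y),\qquad y\in\cD.
$$
We will use the following case of the strong asymptotic freeness theorem of Collins and Male \cite{CM}, which builds on \cite{HT}.

\smallskip
{\it If $B$ is a matrix algebra, then the $*$-algebra generated by $B$ and $u$ in $B*L(\Z)$ has a matrix model.}
\smallskip

One takes $D_L=B\otimes M_L$, sends $b\in B$ to $b\otimes1$, and sends $u$ to a Haar distributed unitary of $D_L$; almost every choice works. A matrix model of $\cD$ induces one of $M_d\otimes\cD$, because an isometric $*$-homomorphism into a C$^*$-ultraproduct is completely isometric. Further, if $C$ and $Q$ are matrix algebras and $B=C\otimes Q$, then $C$ and $uQu^*$ are free in $B*L(\Z)$. Therefore, the $*$-algebra generated by $M_d$, $C$ and $Q$ in $M_d\otimes(C*Q)$ also has a matrix model.

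Finally, let $h$ be a positive invertible operator on a Hilbert space and let $p$ be an orthogonal projection. Then
\begin{equation}\label{schur}
h\ge(ph^{-1}p)^{-1},
\end{equation}
where the inverse is taken on the range of $p$ and extended by zero. Indeed, $h^{-1/2}(ph^{-1}p)^{-1}h^{-1/2}$ is an orthogonal projection.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{A Rosenthal type inequality for the operator norm in the hyperfinite factor}
\label{S3}

Fix $m\in\N$. Only $m=2$ is needed for Theorems \ref{t1} and \ref{t2}; larger values will be used in Section~\ref{S5}. For a tracial algebra $D$ we put
$$
\widehat D:=M_m\otimes D,\qquad H(D):=\C^m\otimes L^2(D),\qquad \EE:=\mathrm{id}\otimes\tau\colon\widehat D\to M_m.
$$
The algebra $\widehat D$ contains $M_m$ and $D$, and it acts on $H(D)$ from the left.

Let $P$ be a tracial algebra. An {\it admissible pair of size $n$ over $P$} is a pair $(h,b)$, where $h=(h_{ij})$ is a positive invertible $n\times n$ matrix over $\widehat P$ and $b=(b_1,\dots,b_n)$ consists of elements of $M_m$ such that
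$$
0\le b_i\le1\quad\text{and}\quad b_i\le\big(\EE((h^{-1})_{ii})\big)^{-1},\qquad i=1,\dots,n.
$$

A {\it system} $(D,P,u_1,\dots,u_n)$, $n\ge0$, consists of a tracial algebra $D$, a matrix subalgebra $P$, and unitaries $u_i\in D$. We denote by $f$ the orthogonal projection of $H(D)$ onto $H(D)\ominus H(P)$. It commutes with $\widehat P$. Given $\eps\ge0$, we call the system {\it $\eps$-regular} if
\begin{equation}\label{reg}
\sum_{i,j=1}^nu_i^*h_{ij}fu_j+f\ge\sum_{i=1}^nb_i-\eps\quad\text{on }H(D)
\end{equation}
for every admissible pair $(h,b)$ of size $n$ over $P$.

The first two lemmas show that a regular system can be enlarged in two ways without changing $\eps$. We begin by adding a unitary.

\begin{lemma}\label{l2}
Let $(D,P,u_1,\dots,u_n)$ be $\eps$-regular. Put $D':=D*L(\Z)$ and $u_{n+1}:=u$. Then the system $(D',P,u_1,\dots,u_{n+1})$ is $\eps$-regular.
\end{lemma}

\begin{proof}
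By \eqref{fock}, $H(D')=H(D)\otimes(\C\oplus H_{L(\Z)})$. The projection $f'$ of the new system equals $f_1+f_2$, where $f_1:=f\otimes1$ and $f_2$ is the projection onto $H(P)\otimes H_{L(\Z)}$. Both $f_1$ and $f_2$ commute with $\widehat P$.

Let $(h,b)$ be an admissible pair of size $n+1$. Denote by $k$ the inverse of the upper left $n\times n$ corner of $h^{-1}$, and by $l$ the inverse of $(h^{-1})_{n+1,n+1}$. By \eqref{schur}, we have $h\ge k\oplus0$ and $h\ge0\oplus l$. Multiplying the first inequality by $f_1$ and the second by $f_2$, and adding, we get $hf'\ge kf_1\oplus lf_2$. Hence,
$$
\sum_{i,j=1}^{n+1}u_i^*h_{ij}f'u_j+f'\ge\Big(\sum_{i,j=1}^nu_i^*k_{ij}f_1u_j+f_1\Big)+\big(u^*lf_2u+f_2\big).
$$
The pair $(k,(b_1,\dots,b_n))$ is admissible. So, tensoring \eqref{reg} with the identity, we see that the first bracket is at least $\sum_{i=1}^nb_i-\eps$.

It remains to show that the second bracket is at least $b_{n+1}$. Let $p_+$ and $p_-$ be the projections of $L^2(D')$ onto the closed spans of the reduced words that begin with a positive and with a negative power of $u$, respectively. We regard them as operators on $H(D')$ commuting with $M_m$. Then $p_++p_-\le f_2$ and $u^*p_+u=1-p_-$. Applying \eqref{schur} to $l$ and to the projection of $H(P)$ onto $\C^m\otimes1$, we obtain
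$$
lf_2\ge\big(\EE(l^{-1})\big)^{-1}(p_++p_-)\ge b_{n+1}p_+.
$$
Moreover, $f_2\ge b_{n+1}p_-$, because $b_{n+1}\le1$. Consequently,
$$
u^*lf_2u+f_2\ge b_{n+1}(1-p_-)+b_{n+1}p_-=b_{n+1},
$$
and the lemma is proved.
\end{proof}

Next, we enlarge the subalgebra. If $D$ is a matrix algebra, then $D=P\otimes C$, where the matrix algebra $C$ is the commutant of $P$ in $D$.

\begin{lemma}\label{l3}
Let $(D,P,u_1,\dots,u_n)$ be $\eps$-regular, where $D=P\otimes C$ is a matrix algebra. Put $Q:=M_2$, $D':=P\otimes(C*Q)$ and $P':=P\otimes Q$. Then the system $(D',P',u_1,\dots,u_n)$ is $\eps$-regular.
\end{lemma}

\begin{proof}
Formula \eqref{fock} gives two identifications,
$$
H(D')=H(D)\otimes(\C\oplus H_Q)\quad\text{and}\quad H(D')=H(P')\otimes(\C\oplus H_C).
$$
In the first one $\widehat D$ acts on the first factor, and in the second one $\widehat{P'}$ does. Let $f_1$ be the projection of $H(D')$ onto $H(P)\otimes H_C$, and let $f'$ be the projection of the new system. In the first identification we have $f_1=f\otimes1$. In the second one,
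$$
f_1=e\otimes p\quad\text{and}\quad f'=1\otimes p,
$$
where $e$ projects $H(P')$ onto $H(P)$ and $p$ projects $\C\oplus H_C$ onto $H_C$. In particular, $f'\ge f_1$.

Let $(h,b)$ be an admissible pair over $P'$, and put $k:=(\cE_P(h^{-1}))^{-1}$. Since $\EE\cE_P=\EE$, the pair $(k,b)$ is admissible over $P$. The compression of $h^{-1}$ to $H(P)^n$ is $\cE_P(h^{-1})$. So \eqref{schur} yields $h\ge ke$ on $H(P')^n$, and therefore $hf'\ge kf_1$ on $H(D')^n$. It follows that
$$
\sum_{i,j=1}^nu_i^*h_{ij}f'u_j+f'\ge\sum_{i,j=1}^nu_i^*k_{ij}f_1u_j+f_1\ge\sum_{i=1}^nb_i-\eps,
$$
where the last step is \eqref{reg} for $(k,b)$, tensored with the identity of $\C\oplus H_Q$.
\end{proof}

The algebras $D'$ in these lemmas are in general not hyperfinite. The next lemma allows us to return to matrix algebras.

\begin{lemma}\label{l4}
Let $(D,P,u_1,\dots,u_n)$ be $\eps$-regular, and let $\eps'>\eps$. Suppose that a $*$-subalgebra $\cD\subseteq D$ containing $P,u_1,\dots,u_n$ has a matrix model $\Phi_L\colon\cD\to D_L$. Then the system
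$$
\big(D_L,\Phi_L(P),\Phi_L(u_1),\dots,\Phi_L(u_n)\big)
$$
is $\eps'$-regular for all sufficiently large $L$.
\end{lemma}

\begin{proof}
The restriction of $\Phi_L$ to the matrix algebra $P$ is injective and preserves the trace. We identify $P$ with $\Phi_L(P)$, so that all the systems have the same admissible pairs. Choose $\delta>0$ with $\eps+2(n+1)\delta\le\eps'$.

First, we fix an admissible pair $(h,b)$. Put $u_0:=1$, $g:=1\oplus h$ and
$$
c:=\sum_{i,j=1}^nu_i^*h_{ij}u_j+1-\sum_{i=1}^nb_i+\eps+\delta\in M_m\otimes\cD.
$$
Define $W\colon H(P)^{n+1}\to H(D)$ by $W(\xi_0,\dots,\xi_n):=\sum_{i=0}^nu_i^*\xi_i$. Then
$$
WgW^*=\sum_{i,j=1}^nu_i^*h_{ij}(1-f)u_j+(1-f),
$$
and so \eqref{reg} says that $c\ge WgW^*+\delta$. Hence, $c\ge\delta$ and
\begin{equation}\label{strict}
\|g^{1/2}W^*c^{-1}Wg^{1/2}\|=\|c^{-1/2}WgW^*c^{-1/2}\|\le1-\delta/\|c\|<1.
\end{equation}

Let $c_L$ and $W_L$ be the corresponding objects for the $L$-th system. The norm of the self-adjoint element $\|c\|1-c_L$ tends to the norm of $\|c\|1-c$, which is at most $\|c\|-\delta$. Thus, for large $L$ the spectrum of $c_L$ lies in $[\delta/2,2\|c\|]$. Approximating $1/t$ by polynomials on this interval and using the convergence of traces, we get
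$$
\EE\big(\Phi_L(y)c_L^{-1}\Phi_L(z)\big)\to\EE(yc^{-1}z),\qquad y,z\in\cD.
$$
With $y\in Pu_i$ and $z\in u_j^*P$, this shows that $W_L^*c_L^{-1}W_L\to W^*c^{-1}W$ on the finite dimensional space $H(P)^{n+1}$. By \eqref{strict}, for large $L$ we have $\|g^{1/2}W_L^*c_L^{-1}W_Lg^{1/2}\|<1$, and hence $c_L\ge W_LgW_L^*$. In other words, the $L$-th system satisfies \eqref{reg} for the pair $(h,b)$, with $\eps+\delta$ in place of $\eps$.

The admissible pairs with $\delta\le h\le\delta+\delta^{-1}$ form a compact set, and both sides of \eqref{reg} are Lipschitz functions of $(h,b)$, uniformly in $L$. Using a finite net, we conclude that for large $L$ inequality \eqref{reg} holds on this whole set, with $\eps+2\delta$ in place of $\eps$.

Fix such an $L$, and let $(h,b)$ be an arbitrary admissible pair. Put
$$
h':=(h^{-1}+\delta)^{-1}+\delta,\qquad b_i':=(1+\delta)^{-1}b_i.
$$
Then $\delta\le h'\le\delta+\delta^{-1}$, $h'\le h+\delta$ and $(h')^{-1}\le h^{-1}+\delta$. For a positive invertible $\gamma\in M_m$, the condition $b_i\le\gamma^{-1}$ is equivalent to $b_i^{1/2}\gamma b_i^{1/2}\le1$. Since
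$$
b_i^{1/2}\,\EE\big(((h')^{-1})_{ii}\big)\,b_i^{1/2}\le1+\delta b_i\le1+\delta,
$$
the pair $(h',b')$ is admissible. When $(h',b')$ is replaced by $(h,b)$, the left-hand side of \eqref{reg} decreases by at most $n\delta$, and the right-hand side increases by at most $n\delta$. So the $L$-th system satisfies \eqref{reg} for $(h,b)$ with the error $\eps+2(n+1)\delta\le\eps'$.
\end{proof}

\begin{proposition}\label{p1}
For all $m\in\N$ and $\eps>0$ there are a subfactor $P\subseteq\cR$, isomorphic to $\cR$, and unitaries $u_1,u_2,\ldots\in\cR$ such that
\begin{equation}\label{pos}
\sum_{i,j=1}^nu_i^*h_{ij}u_j\ge\sum_{i=1}^nb_i-1-\eps
\end{equation}
for every $n\in\N$ and every admissible pair $(h,b)$ of size $n$ over $P$.
\end{proposition}

\begin{proof}
The system $(D_0,P_0):=(\C,\C)$, with no unitaries, is $0$-regular. Suppose that $(D_N,P_N,u_1,\dots,u_N)$ is $\eps_N$-regular, where $D_N$ is a matrix algebra and $\eps_N<\eps$. We apply Lemmas \ref{l3}, \ref{l4}, \ref{l2} and again \ref{l4}, in this order, with the matrix models from Section~\ref{prel2}. Each model restricts to a unital embedding of the preceding matrix algebra, which we treat as an inclusion. We obtain an $\eps_{N+1}$-regular system $(D_{N+1},P_{N+1},u_1,\dots,u_{N+1})$, where $\eps_{N+1}<\eps$, $D_{N+1}\supseteq D_N$ is a matrix algebra, and $P_{N+1}=P_N\otimes M_2$.

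The completion of $\bigcup_ND_N$ with respect to its trace is a hyperfinite II$_1$ factor, and so it can be identified with $\cR$. The weak closure $P$ of $\bigcup_NP_N$ is a subfactor isomorphic to $\cR$.

Since $hf\le h$ and $f\le1$, inequality \eqref{reg} implies \eqref{pos} for admissible pairs of size $N$ over $P_N$. The same follows for pairs of size $n\le N$ over $P_N$. Indeed, we can replace $h$ with $h\oplus1$ and put $b_i:=1$ for $n<i\le N$, which adds $N-n$ to both sides.

Now let $(h,b)$ be an admissible pair of size $n$ over $P$. Apply \eqref{schur} to the projection of $H(P)^n$ onto $H(P_N)^n$, and compress the result to its range. This gives $(\cE_{P_N}h)^{-1}\le\cE_{P_N}(h^{-1})$. Therefore, $(\cE_{P_N}h,b)$ is admissible over $P_N$, and it satisfies \eqref{pos} if $N\ge n$. It remains to note that $\cE_{P_N}h\to h$ strongly as $N\to\infty$.
\end{proof}

We can now prove the inequality announced in Section~\ref{Intro}.

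\begin{theorem}\label{t1}
For every $\eps>0$ there are a subfactor $P\subseteq\cR$, isomorphic to $\cR$, and unitaries $u_1,u_2,\ldots\in\cR$ with the following property. If $n\in\N$ and $x=(x_{ij})\in M_n(P)$ satisfies $\tau(x_{ii})=0$, $i=1,\dots,n$, then
$$
\Big\|\sum_{i,j=1}^nu_i^*x_{ij}u_j\Big\|_\infty\le(1+\eps)\big(\|x\|_\infty+2\|x\|_2\big).
$$
\end{theorem}

\begin{proof}
Take $P$ and $u_i$ from Proposition~\ref{p1}. Let $y\ne0$ be a self-adjoint $n\times n$ matrix over $\widehat P$ with $\EE(y_{ii})=0$ for all $i$. Put
$$
\sigma:=\Big\|\sum_{i=1}^n\EE((y^2)_{ii})\Big\|^{1/2},\qquad\lambda:=\|y\|+\sigma,\qquad h:=1-\frac y\lambda.
$$
Then $\sigma>0$, the matrix $h$ is positive and invertible, and
$$
0\le h^{-1}-1-\frac y\lambda=\frac{y^2}{\lambda}(\lambda-y)^{-1}\le\frac{y^2}{\lambda\sigma}.
$$
Hence, the matrices $\gamma_i:=\EE((h^{-1})_{ii})$ satisfy $\gamma_i\ge1$ and $\sum_i(\gamma_i-1)\le\sigma/\lambda$. With $b_i:=\gamma_i^{-1}$, the pair $(h,b)$ is admissible. Since $\gamma_i^{-1}\ge2-\gamma_i$, from \eqref{pos} we get
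$$
n-\frac1\lambda\sum_{i,j}u_i^*y_{ij}u_j\ge n-\frac\sigma\lambda-1-\eps.
$$
The same argument applies to $-y$. Therefore,
\begin{equation}\label{matrix}
\Big\|\sum_{i,j}u_i^*y_{ij}u_j\Big\|\le\sigma+(1+\eps)\lambda\le(1+\eps)(\|y\|+2\sigma).
\end{equation}
Finally, let $m=2$ and
$$
y_{ij}:=\begin{pmatrix}0&x_{ij}\\ x_{ji}^*&0\end{pmatrix}.
$$
Then $\|y\|=\|x\|_\infty$ and $\sigma=\|x\|_2$, and \eqref{matrix} is the required inequality.
\end{proof}

\begin{remark}
No choice of $P$ and $u_i$ in Proposition~\ref{p1} serves all $m$ at once. Indeed, let $v\in P$ be a self-adjoint unitary of trace zero, and let $v_i:=u_i^*vu_i$. If \eqref{matrix} held for all $m$, we would have
$$
\Big\|\sum_{i=1}^na_i\otimes v_i\Big\|\le(1+\eps)(1+2\sqrt n)
$$
for self-adjoint contractive matrices $a_i$ of any size. Take for $a_i$ the complex conjugate of $\cE_D(v_i)$, where $D\subseteq\cR$ is a matrix algebra. Then the left-hand side is at least $\sum_i\|\cE_D(v_i)\|_2^2$, which can be made arbitrarily close to $n$. For large $n$ this is a contradiction. The same gap between bounded and completely bounded maps underlies Pisier's theorem \cite{P2} that the free group factors are isomorphic to $B(\ell^2)$ as Banach spaces.
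\end{remark}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Existence of an isomorphism between $E(\cR)$ and $Z_E(\cN)$}
\label{S4}

We first turn Theorem~\ref{t1} into a complemented embedding. The operator $J$ below plays the part of the Poisson stochastic integral in \cite{JMST,HSZ}.

\begin{proposition}\label{p2}
There is a linear isometry $J\colon L^2(\cN)\to L^2(\cR)$ such that
$$
\|Jx\|_1\le\|x\|_\Sigma\quad\text{and}\quad\|J^*y\|_\Sigma\le4\|y\|_1
$$
for all $x\in L^2(\cN)$ and $y\in L^2(\cR)$.
\end{proposition}

\begin{proof}
Take $P$ and $u_i$ from Theorem~\ref{t1}, with $\eps=1/3$. We identify $\cN$ with $P\ovt B(\ell^2)$, and $P$ with the infinite tensor product of copies of $M_2$. Let $P_n$ be the product of the first $n$ copies. Denote by $\mathcal W$ the set of finite tensor products of the identity matrix and the three Pauli matrices. It consists of unitaries, and it is an orthonormal basis of $L^2(P)$.

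Split the Rademacher system on $[0,1]$ into three sequences $(r_k)$, $(r_k')$ and $(r_k'')$. Let $\theta_s$ be the automorphism of $\bigcup_nP_n$ that multiplies the Pauli matrices in the $k$-th factor by $r_k'(s)$, $r_k''(s)$ and $r_k'(s)r_k''(s)$, respectively. Then $\theta_s(w)=\psi_w(s)w$ for $w\in\mathcal W$, where the $\psi_w$ are distinct Walsh functions built from $(r_k')$ and $(r_k'')$.

For $x\in M_n(P_n)$, $n\in\N$, we set
$$
(Jx)(s):=\sum_{i,j=1}^nr_{2i}(s)r_{2j-1}(s)\,u_{2i}^*\,\theta_s(x_{ij})\,u_{2j-1},\qquad0\le s\le1.
$$
This step function belongs to $L^\infty[0,1]\ovt\cR$. We regard the latter as a subalgebra of $\cR\ovt\cR\cong\cR$, with the same trace. Let $e_{ij}$ be the matrix units of $B(\ell^2)$. The elements
$$
J(w\otimes e_{ij})=r_{2i}r_{2j-1}\psi_w\otimes u_{2i}^*wu_{2j-1}
$$
are unitaries, and they are pairwise orthogonal because their scalar factors are. Hence, $J$ extends to an isometry of $L^2(\cN)$ into $L^2(\cR)$.

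For a fixed $s$, consider the $2n\times2n$ matrix that has $r_{2i}(s)r_{2j-1}(s)\theta_s(x_{ij})$ in the position $(2i,2j-1)$ and zeros elsewhere. Its diagonal vanishes, and it has the same norms in $L^2$ and in $L^\infty$ as $x$. So Theorem~\ref{t1} gives
\begin{equation}\label{Jinf}
\|Jx\|_\infty\le4\|x\|_\Delta.
\end{equation}

Next, write $x=y^*z$, where $y,z\in M_n(P_n)$ and $\|y\|_2^2=\|z\|_2^2=\|x\|_1$. Then $Jx=\sum_{k=1}^nY_k^*Z_k$, where
$$
Y_k(s):=\sum_ir_{2i}(s)\theta_s(y_{ki})u_{2i},\qquad Z_k(s):=\sum_jr_{2j-1}(s)\theta_s(z_{kj})u_{2j-1}.
$$
The sequence $(r_k)$ is independent of $\theta_s$. Thus, $\sum_k\|Y_k\|_2^2=\|y\|_2^2$ and $\sum_k\|Z_k\|_2^2=\|z\|_2^2$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{Jone}
\|Jx\|_1\le\|x\|_1.
\end{equation}

The maps $x\mapsto(\cE_{P_n}x_{ij})_{i,j\le n}$ are contractions for the norms of $L^1$, $L^2$ and $L^\infty$, and they converge strongly to the identity of $L^2(\cN)$. Therefore, \eqref{Jinf} holds for all $x\in\Delta$, and \eqref{Jone} holds for all $x\in L^1(\cN)\cap L^2(\cN)$. Since also $\|Jx\|_1\le\|Jx\|_2=\|x\|_2$, we obtain the first inequality of the proposition. The second one follows from \eqref{Jinf}, because $\Delta$ is the dual of $\Sigma$.
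\end{proof}

The following theorem is the main result of the paper.

\begin{theorem}\label{t2}
There is an isomorphism $U$ of $L^1(\cN)+L^2(\cN)$ onto $L^1(\cR)$ that maps $L^2(\cN)$ unitarily onto $L^2(\cR)$ and satisfies \eqref{main}. For every r.i.\ space $E$ on $[0,1]$, separable or with the Fatou property, $U$ maps $Z_E(\cN)$ onto $E(\cR)$ and
$$
C^{-1}\|x\|_{Z_E}\le\|Ux\|_E\le C\|x\|_{Z_E},\qquad x\in Z_E(\cN),
$$
where $C$ is an absolute constant.
\end{theorem}

\begin{proof}
We apply Pe\l czy\'nski's decomposition method to Hilbert spaces equipped with a second norm. For two such spaces we write $H\sim H'$ if some unitary operator from $H$ onto $H'$ is an isomorphism for the second norms. A Hilbert direct sum carries the sum of the second norms, and a closed subspace carries the induced one. Observe that if $V\colon H\to H'$ is an isometry such that $V$ and $V^*$ are bounded for the second norms, then
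\begin{equation}\label{split}
H'\sim H\oplus\ker V^*,
\end{equation}
by means of the map $y\mapsto(V^*y,\,y-VV^*y)$.

Let $X$ be $L^2(\cR)$ with the second norm $\|\cdot\|_1$, and let $Y$ be $L^2(\cN)$ with the second norm $\|\cdot\|_\Sigma$. We apply \eqref{split} to the isometry $J$ from Proposition~\ref{p2}, and to the isometry $x\mapsto x\otimes e_{11}$, whose adjoint is $y\mapsto y_{11}$. This gives spaces $A$ and $B$ such that
$$
X\sim Y\oplus A\quad\text{and}\quad Y\sim X\oplus B.
$$

Choose isometries $v_1,v_2\in\cN$ with $v_1v_1^*+v_2v_2^*=1$. The map $y\mapsto(v_1^*y,v_2^*y)$ shows that $Y\sim Y^2$. Further, $\cR\cong M_k(\cR)$ for every $k$, and the map $x\mapsto(k^{-1/2}x_{ij})_{i,j\le k}$ shows that $X\sim X^{k^2}$. Using $k=2$ and $k=3$, we get
$$
X\sim X^9=X^4\oplus X^4\oplus X\sim X^3,
$$
and hence $X^2\sim X^4\sim X$. Consequently,
$$
X\sim Y\oplus Y\oplus A\sim Y\oplus X\sim X\oplus B\oplus X\sim Y.
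$$

Thus, there is a unitary $U\colon L^2(\cN)\to L^2(\cR)$ with $\|Ux\|_1\asymp\|x\|_\Sigma$. By density, it extends to an isomorphism of $\Sigma$ onto $L^1(\cR)$. For $x\in L^2(\cN)$ we have, allowing infinite values,
\begin{align*}
\|Ux\|_\infty&=\sup\{|\langle Ux,Uy\rangle|:\ y\in L^2(\cN),\ \|Uy\|_1\le1\}\\
&\asymp\sup\{|\langle x,y\rangle|:\ y\in L^2(\cN),\ \|y\|_\Sigma\le1\}=\|x\|_\Delta.
\end{align*}
So $U$ is an isomorphism between the couples $(\Sigma,\Delta)$ and $(L^1(\cR),\cR)$. Comparing their $K$-functionals and using Lemma~\ref{l1}, we obtain
$$
\int_0^t\mu_s(Ux)\,ds\asymp K(t,x)\asymp\int_0^t\widetilde x(s)\,ds,\qquad x\in\Sigma,\ 0<t\le1,
$$
which is \eqref{main}. The function $\widetilde x$ is non-increasing. By the monotonicity of $E$, we have $Ux\in E(\cR)$ if and only if $\widetilde x\in E$, and in this case
$$
\|Ux\|_E\asymp\|\widetilde x\|_E\asymp\|x\|_{Z_E},
$$
with absolute constants. Since $Z_E(\cN)\subseteq\Sigma$ and $E(\cR)\subseteq L^1(\cR)$, the proof is complete.
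\end{proof}

Every II$_1$ factor contains $\cR$, so Theorem~\ref{t2} has consequences for all of them.

\begin{corollary}\label{c1}
Let $M$ be a II$_1$ factor and let $E$ be a r.i.\ space on $[0,1]$. Then:

(a) $Z_E(\cN)$ and the function space $Z_E$ are isomorphic to complemented subspaces of $E(M)$; in particular, Rosenthal's space $\mathcal U_E$ embeds isomorphically into $E(M)$;

(b) $E(M)$ is isomorphic to the space $Z_E(M\oplus\cN)$ over the infinite algebra $M\oplus\cN$.
\end{corollary}

\begin{proof}
There are trace preserving embeddings $\cR\subseteq M$ and $L^\infty(0,\infty)\subseteq\cN$. The corresponding conditional expectations are contractions on $L^1$, $L^2$ and $L^\infty$. By Section~\ref{prel1}, they are bounded projections of $E(M)$ onto $E(\cR)$ and of $Z_E(\cN)$ onto $Z_E$. Together with Theorem~\ref{t2}, this proves (a).

The map $y\mapsto(v_1^*y,v_2^*y)$ shows that $Z_E(\cN)$ is isomorphic to its square. Hence, by (a), $E(M)\approx E(M)\oplus Z_E(\cN)\approx Z_E(M\oplus\cN)$.
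\end{proof}

For $E=\Lambda_2(\log^{-\alpha}(e/u))$, $0<\alpha\le1$, both assertions are in contrast with the results of \cite{AC} quoted in Section~\ref{Intro}.

Another classical restriction also disappears over $\cR$. A r.i.\ space $E$ with non-trivial Boyd indices is isomorphic to $E(\ell^2)$ \cite[\S2.d]{LT}, but $L^1(\ell^2)$ is not isomorphic to $L^1$. Let $E(\cR;\ell^2_c)$ be the column space, that is, the space of sequences $(x_i)$ with the norm $\|(\sum_ix_i^*x_i)^{1/2}\|_E$.

\begin{corollary}\label{c2}
For every r.i.\ space $E$ on $[0,1]$ we have $E(\cR;\ell^2_c)\approx E(\cR)$.
\end{corollary}

\begin{proof}
The column space is the complemented subspace $Z_E(\cN)(1\otimes e_{11})$ of $Z_E(\cN)$. It contains $E(\cR)\otimes e_{11}$ as a complemented subspace, and the latter is isomorphic to $Z_E(\cN)$ by Theorem~\ref{t2}. Both $Z_E(\cN)$ and the column space are isomorphic to their squares, by means of $y\mapsto(v_1^*y,v_2^*y)$. It remains to apply the decomposition method.
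\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Comparison of polynomials in subfactors of $\cR$ and in their free copies}
\label{S5}

Here we use Proposition~\ref{p1} with large $m$. The next lemma is a form of Lehner's description \cite{L} of the spectral edge of a free sum. We include a proof.

\begin{lemma}\label{l5}
Let $A_1,\dots,A_n$ be tracial algebras and let $x_i\in M_m\otimes A_i$ be self-adjoint. Suppose that $S:=\sum_ix_i$ is positive and invertible in $M_m\otimes(A_1*\dots*A_n)$. Then there are self-adjoint $d_1,\dots,d_n\in M_m$ such that the elements
$$
d:=\sum_{j=1}^nd_j\quad\text{and}\quad h_i:=x_i+d-d_i,\quad i=1,\dots,n,
$$
are positive and invertible, $d\le\|S\|$, and $\EE(h_i^{-1})=d^{-1}$ for all $i$.
\end{lemma}

\begin{proof}
We have $H(A_1*\dots*A_n)=\C^m\oplus K_1\oplus\dots\oplus K_n$, where $K_j$ corresponds to the reduced words whose {\it last} letter lies in $A_j$. The operator $S$ maps $K_j$ into $\C^m\oplus K_j$. Let $T_j\colon K_j\to K_j$ and $c_j\colon\C^m\to K_j$ be the corresponding blocks of $S$, and put
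$$
d_j:=\EE(x_j)-c_j^*T_j^{-1}c_j.
$$
Then $d$ is the Schur complement of $S$ on $\C^m$. Thus, $d$ is positive and invertible, $d\le\|S\|$, and $d^{-1}$ is the compression of $S^{-1}$ to $\C^m$.

Now fix $i$. Multiplication on the right by elements of $A_i$ identifies the same Hilbert space with
$$
H(A_i)\oplus\bigoplus_{j\ne i}K_j\otimes L^2(A_i).
$$
In this decomposition, the diagonal blocks of $S$ are $x_i+\sum_{j\ne i}\EE(x_j)$ and $T_j\otimes1$, $j\ne i$. The remaining non-zero blocks are $c_j\otimes1$ and their adjoints. Hence, the Schur complement of $S$ on $H(A_i)$ is $x_i+\sum_{j\ne i}d_j=h_i$. So $h_i$ is positive and invertible, and $h_i^{-1}$ is the compression of $S^{-1}$ to $H(A_i)$. Compressing further to $\C^m$, we get $\EE(h_i^{-1})=d^{-1}$.
\end{proof}

Let $\cF$ be the free product of a sequence of copies of $\cR$, and let $\lambda_i\colon\cR\to\cF$, $i\in\N$, be the canonical embeddings.

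\begin{theorem}\label{t3}
There are unital normal $*$-embeddings $\pi_i^{(k)}\colon\cR\to\cR$, $i,k\in\N$, with the following property. Let $q$ be a polynomial in $r$ noncommuting variables, and let $i_1,\dots,i_r\in\N$. For $x=(x_1,\dots,x_r)\in\cR^r$ put
\begin{align*}
q_k(x)&:=q\big(\pi_{i_1}^{(k)}(x_1),\dots,\pi_{i_r}^{(k)}(x_r)\big)\in\cR,\\
q_\infty(x)&:=q\big(\lambda_{i_1}(x_1),\dots,\lambda_{i_r}(x_r)\big)\in\cF.
\end{align*}
Then there is a sequence $\delta_k\to0$ such that
$$
\|q_k(x)\|\le\|q_\infty(x)\|+\delta_k\quad\text{and}\quad|\tau(q_k(x))-\tau(q_\infty(x))|\le\delta_k
$$
for all $k$ and all $x_1,\dots,x_r$ in the unit ball of $\cR$.
\end{theorem}

\begin{proof}
For each $k$, take $P$ and $u_i$ from Proposition~\ref{p1} with $m=k$ and $\eps=1/k$. Fix an isomorphism $\iota\colon\cR\to P$, and set $\pi_i^{(k)}(x):=u_i^*\iota(x)u_i$. We keep the same notation for the amplifications of $\pi_i^{(k)}$ and $\lambda_i$.

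We claim that, if $m\le k$ and $x_1,\dots,x_n\in M_m\otimes\cR$ are self-adjoint, then
\begin{equation}\label{mpos}
S:=\sum_{i=1}^n\lambda_i(x_i)\ge0\quad\text{implies}\quad\sum_{i=1}^n\pi_i^{(k)}(x_i)\ge-\frac{\|S\|}k.
\end{equation}
Adding zero rows and columns, and then a small positive scalar, we may assume that $m=k$ and that $S$ is invertible. Let $d$ and $h_i$ be given by Lemma~\ref{l5}. The diagonal matrix with the entries $d^{-1/2}\iota(h_i)d^{-1/2}$, together with $b_i:=1$, is an admissible pair. Hence, by \eqref{pos},
$$
\sum_{i=1}^n\pi_i^{(k)}(x_i)+(n-1)d=\sum_{i=1}^n\pi_i^{(k)}(h_i)\ge\Big(n-1-\frac1k\Big)d.
$$
Since $d\le\|S\|$, this proves \eqref{mpos}.

We now use Pisier's linearization argument \cite{P1}. Let $\omega$ be a free ultrafilter on $\N$, and let $\cF_\omega$ and $\cR_\omega$ be the ultrapowers with respect to the operator norm. Define unital $*$-homomorphisms on $\ell^\infty(\cR)$ by
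$$
\Lambda_i\big((z_k)_k\big):=(\lambda_i(z_k))_k\in\cF_\omega,\qquad\Pi_i\big((z_k)_k\big):=(\pi_i^{(k)}(z_k))_k\in\cR_\omega.
$$
A self-adjoint representing sequence of a positive element of $M_m\otimes\cF_\omega$ becomes positive after adding scalars that tend to zero along $\omega$. So \eqref{mpos} shows that the rule $\sum_i\Lambda_i(z^i)\mapsto\sum_i\Pi_i(z^i)$, for finite sums with $z^i\in\ell^\infty(\cR)$, gives a well defined unital completely positive map on the linear span of the ranges of the $\Lambda_i$.

Represent $\cR_\omega$ faithfully on a Hilbert space. By Arveson's theorem, our map has a unital completely positive extension $\Theta$ to the C$^*$-algebra generated by these ranges. Each range lies in the multiplicative domain of $\Theta$, because $\Theta\Lambda_i=\Pi_i$ is a $*$-homomorphism. Therefore, $\Theta$ is a $*$-homomorphism into $\cR_\omega$.

Let $x^{(k)}$, $k\in\N$, be arbitrary $r$-tuples of contractions, and put $y:=(q_\infty(x^{(k)}))_k$. Then $\Theta(y)=(q_k(x^{(k)}))_k$, and so
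\begin{equation}\label{ultra1}
\lim_\omega\|q_k(x^{(k)})\|\le\lim_\omega\|q_\infty(x^{(k)})\|.
\end{equation}
Further, let $\alpha:=\lim_\omega\tau(q_\infty(x^{(k)}))$, and let $v$ be a Haar unitary in $\lambda_i(\cR)$ for some $i\notin\{i_1,\dots,i_r\}$. For each $k$, the elements $v^jq_\infty(x^{(k)})v^{-j}$, $j\in\N$, are free. Thus, by \eqref{voi},
$$
\Big\|\frac1N\sum_{j=1}^Nv^j(y-\alpha)v^{-j}\Big\|\le\frac{3\|y-\alpha\|}{\sqrt N},\qquad N\in\N.
$$
Applying $\Theta$ and then the limit trace of $\cR_\omega$, and letting $N\to\infty$, we obtain
\begin{equation}\label{ultra2}
\lim_\omega\tau(q_k(x^{(k)}))=\lim_\omega\tau(q_\infty(x^{(k)})).
\end{equation}

If there were no sequence $\delta_k$ as in the statement, then for some $\delta>0$ and infinitely many $k$ we could find $x^{(k)}$ violating one of the two inequalities, with $\delta$ in place of $\delta_k$. For an ultrafilter containing this set of indices, this contradicts \eqref{ultra1} or \eqref{ultra2}.
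\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\end{document}
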